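\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Wheel}{\textnormal{\textsc{Wheel}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Optimal Mixed Strategies for Weighted Ray Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted ray search, each of $m$ concurrent rays hides at most one weighted target, and a searcher must collect a prescribed total weight. Angelopoulos and Panagiotou solved the deterministic problem and asked about mixed strategies. We give one mixed strategy with the following guarantee for all $s<m$ simultaneously. If an optimal solution consists of $s$ targets, then the competitive ratio is that of the best randomized search for a single target on $m-s+1$ rays. No strategy does better for any such $s$, even if it is told $s$ in advance.

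An optimal randomized search must keep the phase of its search depths uniformly distributed, while each discovery both reveals this phase and changes the right growth rate. We resolve this conflict by placing the rays on a rotating wheel, from which exhausted rays are removed by delayed random cuts.
\end{abstract}

\section{Introduction}

We consider $m\ge2$ infinite rays with a common origin. Ray $i$ holds a target of weight $w_i\ge0$ at distance $d_i\in[1,\infty]$, where $d_i=\infty$ means that the ray is empty. A searcher starts at the origin, knowing neither distances nor weights, and stops when the targets it has reached have total weight at least $W>0$. This is the \emph{weighted search} problem of Angelopoulos and Panagiotou~\cite{AP}. It contains the star search, or cow-path, problem~\cite{Gal} and multi-target search~\cite{ALP}. It also models the division of effort among tasks whose durations and values are both unknown.

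For an instance $I$, let $\opt(I)$ be the cost of a searcher that knows $I$; we assume that it is finite. A \emph{mixed strategy} $\Sigma$ may use random choices, and the instance is fixed before these choices are made. We write $c(\Sigma,I)$ for the \emph{expected} distance that $\Sigma$ travels, and evaluate $\Sigma$ by the ratio $c(\Sigma,I)/\opt(I)$.

Let $s_I$ be the largest number of targets in an optimal solution of $I$. The main result of~\cite{AP} is a deterministic strategy whose ratio, whenever $s_I<m$, is at most
\[
\phi(m-s_I),\qquad\text{where }\phi(x)=1+2(1+x)(1+1/x)^x .
\]
This is optimal among deterministic strategies. The first question raised at the end of~\cite{AP} concerns the game in which the players may use mixed strategies. That game is the subject of this paper.

\subsection{Contribution}

For $k\ge2$ define
\[
A_k=\min_{b>1}\frac{1+b+\dots+b^{k-1}}{k\ln b},\qquad \rho_k=1+2A_k .
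\]
The number $\rho_k$ is the optimal randomized ratio for one target on $k$ rays~\cite{KRT,KMSY}. Running the single-target strategy and ignoring all discoveries gives ratio $\rho_m$ for weighted search. The question is how much better one can do when many targets are needed.

We present a strategy called \Wheel. Our first result is in terms of $t_I=\lceil W/\max_i w_i\rceil$, a lower bound on the number of targets in any solution.

\begin{theorem}\label{thm:weights}
If $t_I<m$, then $c(\Wheel,I)\le\rho_{m-t_I+1}\cdot\opt(I)$. For each $t\in\{1,\dots,m-1\}$, no mixed strategy has ratio less than $\rho_{m-t+1}$ on the instances with $t_I=t$.
\end{theorem}

In particular, the game of finding $t<m$ targets of unit weight has value $\rho_{m-t+1}$. In that game the searcher knows $t$. Our main result uses the larger parameter $s_I$, which depends on the hidden distances and which the searcher need never learn.

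\begin{theorem}\label{thm:main}
For every instance $I$,
\[
c(\Wheel,I)\le\rho_{m-s_I+1}\cdot\opt(I)\quad\text{if }s_I<m,
\]
and $c(\Wheel,I)\le2.26\cdot\opt(I)$ if $s_I=m$. For each $s\in\{1,\dots,m-1\}$, no mixed strategy has ratio less than $\rho_{m-s+1}$ on the instances with $s_I=s$.
\end{theorem}

Thus one strategy is optimal in $m-1$ different games at once, with no additive loss. For $s_I=m-1$ the ratio drops from the deterministic value $9$ to $4.591\ldots$. For large $m-s_I$ it drops from about $5.437(m-s_I)$ to about $3.088(m-s_I)$. For $s_I=m$, the bound $2.26$ compares with $3+2e$ in~\cite{AP}; we do not claim that it is tight.

The lower bounds follow quickly from the single-target case. The new content is the upper bound.

\subsection{Techniques and analysis}

We take two ideas from~\cite{AP}: the reduction to searching for an unknown subset of the targets, and the use of a growth rate that depends on the number of remaining rays. From~\cite{KRT} we take the random cyclic order and the random phase.

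These ideas do not combine directly. The analysis of~\cite{KRT} is exact because, at every fixed depth, the phase is uniform. The moment at which a target is found depends on the phase, so changing the growth rate at that moment biases it. On the other hand, the change cannot wait long, since the searcher then keeps paying for a schedule designed for too many rays.

Our strategy represents the rays by equally spaced marks on a circle. A ray whose target lies at distance $d$ keeps its mark until the whole circle has been swept once beyond depth $d$. A random arc containing the mark is then cut out. The times of the cuts reveal nothing about the current positions of the remaining marks, so these stay exactly uniform. Moreover, the fraction of a sweep that remains to be done is a martingale across cuts. This lets us bound the effect of each cut separately and charge it to the ray that was removed.

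\subsection{Further related work}

Mixed strategies for search on a line go back to Beck and Newman~\cite{BN}; see~\cite{AG} for search games in general. Kao, Reif and Tate~\cite{KRT} attained the ratio $\rho_k$ and proved it optimal for $k=2$. Kao, Ma, Sipser and Yin~\cite{KMSY} proved optimality for all $k$. Their proof uses a reduction to cyclic strategies, which was recently published in full by Ma and Yin~\cite{MY}. Angelopoulos, L\'opez-Ortiz and Panagiotou~\cite{ALP} showed that, deterministically, finding $t$ unweighted targets on $m$ rays is as hard as finding one on $m-t+1$ rays. Multi-target search against weaker benchmarks is studied in~\cite{Kir,MOP,ALP}.

\section{Notation \& $m$-ray search}

We identify each target with its ray. For a nonempty set $S$ of targets at finite distance, the shortest route that visits $S$ has length
\[
d_S=2\sum_{i\in S}d_i-\max_{i\in S}d_i .
\]
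So $\opt(I)$ is the minimum of $d_S$ over sets of weight at least $W$. An \emph{excursion} goes out along a ray until it reaches a given depth or the target, and then returns. Its \emph{length} is the distance from the origin that it reaches.

We use the following known lower bound.

\begin{theorem}[\cite{KMSY,MY}]\label{thm:known}
Let $k\ge2$ and $\varepsilon>0$. For every mixed strategy that searches for one target on $k$ rays, there are arbitrarily large $d$ such that some target at distance $d$ is found at expected cost at least $(\rho_k-\varepsilon)d$.
\end{theorem}

Let $b_k$ be the minimizer in the definition of $A_k$, and put
\[
\beta_k=\ln b_k,\qquad L_k=k\beta_k,\qquad c_k=\frac{b_k-1}{\beta_k},\qquad
P_k=\frac{b_k+\dots+b_k^{k-1}}{(k-1)L_k},\qquad f_k=P_k-\frac1{L_k}.
\]
Then $A_k=1/L_k+(k-1)P_k$. Let $\psi(x)=x/(1-e^{-x})$, a strictly convex increasing function with $\psi(0)=1$. Differentiation shows that $\beta_k$ is the root of
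\begin{equation}\label{eq:foc}
\psi(k\beta)-\psi(\beta)=1 .
\end{equation}
The left side increases in both $\beta$ and $k$, so the root is unique and decreases with $k$. Let $L_\infty=1.5936\ldots$ solve $\psi(L)=2$; note that $1/L_\infty<0.628$. The following values are accurate to within $10^{-4}$.
\[
\begin{array}{c|cccccc}
k&\beta_k&b_k&L_k&c_k&A_k&P_k\\\hline
2&1.2785&3.5911&2.5569&2.0267&1.7956&1.4045\\
3&0.6986&2.0109&2.0958&1.4471&3.3662&1.4445\\
4&0.4836&1.6219&1.9345&1.2860&4.9209&1.4680\\
5&0.3704&1.4483&1.8518&1.2103&6.4708&1.4827\\
6&0.3003&1.3502&1.8015&1.1664&8.0185&1.4927
\end{array}
\]

\section{The Strategy and the Overall Approach}

The strategy maintains a clock $u$, which starts at $0$, and a \emph{wheel}. The wheel is a circle of circumference $N$ with a pointer and $N$ \emph{marks} at unit spacing, each labelled by a ray. Positions are measured forward from the pointer. The configuration is \emph{uniform} if the marks lie at $\theta,\theta+1,\dots,\theta+N-1$, where $\theta$ is uniform in $(0,1)$, and the labels are in an independent, uniformly random order. Initially $N=m$ and the configuration is uniform. ``Time'' always refers to the clock, which stands still during excursions.

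For a time $v$, the part of the wheel that the pointer has not passed since time $v$ is an arc that begins at the pointer. We call it the \emph{unswept arc of $v$} and denote its length by $Y_v$. At time $v$ we have $Y_v=N$.

\medskip
\noindent\textbf{Strategy \Wheel.}
\begin{enumerate}
\item The pointer moves forward at speed $1/\beta_N$. If it reaches the mark of ray $i$ at time $u$, then ray $i$ is \emph{served}: unless its target has already been found, the searcher makes an excursion on it to depth $e^u$.
\item Ray $i$ becomes \emph{due} when $Y_{\ln d_i}$ reaches $0$.
\item A due ray is \emph{cut} at once. If its mark is at $x$, draw $\xi$ uniformly from $(0,1)$, remove the arc $[x-\xi,\,x-\xi+1]$, and glue the ends together. If the pointer was in this arc, it moves to the glued point. If several rays are due, the one with the nearest target is cut first, with ties broken in a fixed order.
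\item When only one mark is left, its ray is searched until the target is found.
\end{enumerate}

A cut removes exactly one mark and preserves the spacing and cyclic order of the others. It also shortens each unswept arc by the part removed. We ignore null events, such as a mark lying at an end of an arc.

Although rule 2 mentions $d_i$, the strategy can be executed online. If $Y_{\ln d_i}=0$, then the pointer has passed mark $i$ since time $\ln d_i$, so target $i$ has been found. It therefore suffices to apply rule 2 to the targets already found, using a record of the wheel's past motion. Without cuts, \Wheel{} is the strategy of~\cite{KRT}.

The strategy uses the weights only to decide when to stop. As in~\cite{AP}, it is enough to bound the cost of finding an arbitrary set of targets. The next lemma is our main technical result, and is proved in Section~\ref{sec:analysis}.

\begin{lemma}\label{lem:subset}
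Let $S$ be a nonempty set of targets at finite distance. The expected distance that \Wheel{} travels until it has found all of $S$ is at most $\rho_{m-|S|+1}\,d_S$ if $|S|<m$, and at most $2.26\,d_S$ if $|S|=m$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:weights} and~\ref{thm:main}]
Apply Lemma~\ref{lem:subset} to an optimal solution with $s_I$ targets. This gives the upper bounds of Theorem~\ref{thm:main}. The upper bound of Theorem~\ref{thm:weights} follows because $t_I\le s_I$ and $2.26<\rho_2<\rho_3<\cdots$ (see Lemma~\ref{lem:constants}).

For the lower bounds, let $W=s$. Place targets of unit weight at distance $1$ on $s-1$ fixed rays. Place one more at distance $d$ on one of the other $m-s+1$ rays, and leave the rest empty and weightless. Then $t_I=s_I=s$ and $\opt(I)=d+2(s-1)$. Omitting the moves on the fixed rays turns any strategy into a single-target strategy on $m-s+1$ rays, at no greater cost. Now apply Theorem~\ref{thm:known} and let $d\to\infty$.
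\end{proof}

\section{The competitive ratio of \Wheel}\label{sec:analysis}

We begin with estimates on the constants. We then establish the probabilistic properties of the wheel and bound the effect of a single cut. Finally we split the cost into three parts and bound each of them.

\begin{lemma}\label{lem:constants}
The sequence $L_k$ decreases to $L_\infty$, and $(k-1)\beta_k\le L_\infty$. For $k\ge3$:
\begin{enumerate}
\item[(a)] $L_{k-1}-L_k\le\beta_{k-1}-\beta_k\le\beta_k/(k-2)$;
\item[(b)] $(k-1)(1/L_k-1/L_{k-1})\le0.27$;
\item[(c)] $(k-2)(b_k-1)$ increases with $k$;
\item[(d)] $1.5\le A_k-A_{k-1}\le1.583$ and $1.444\le P_k\le1.583$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:foc}, $L_k=L(\beta_k)$, where $L(\beta)=\psi^{-1}(1+\psi(\beta))$. We have $L(0)=L_\infty$ and $0<L'=\psi'(\beta)/\psi'(L)<1$. So $L_k$ decreases to $L_\infty$, and $(k-1)\beta_k=L_k-\beta_k$ increases to $L_\infty$. This gives (a). By (a), the quantity in (b) is at most $(k-1)/(k(k-2)L_{k-1})$. This is less than $0.27$ for $k=3$, and at most $3/(8L_\infty)<0.27$ for $k\ge4$.

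For (c), let $c(\beta)=(e^\beta-1)/\beta$. Since $x\coth x\le1+x^2/3$,
\begin{equation}\label{eq:logc}
(\ln c)'(\beta)\le\frac12+\frac{\beta}{12}.
\end{equation}
Now $(k-2)(b_k-1)$ is the value of $(L(\beta)-2\beta)c(\beta)$ at $\beta_k$. On $(0,\beta_3]$, this function has logarithmic derivative at most $-1/L_\infty+1/2+\beta_3/12<0$.

For (d), write $A_k=\min_L a(k,L)$, where $a(x,L)=(e^L-1)/(L(e^{L/x}-1))$. Then
\[
\frac{\partial a}{\partial x}=G(L)\Big(\frac{y}{\sinh y}\Big)^2,\qquad\text{where } G(L)=\frac{e^L-1}{L^2},\quad y=\frac{L}{2x}.
\]
The squared factor lies in $[1-y^2/3,1]$. The function $G$ increases on $[L_\infty,\infty)$, and $G(L_\infty)>1.544$. For $k\ge5$, evaluating $a(k,\cdot)-a(k-1,\cdot)$ at $L_k$ and at $L_{k-1}$ gives
\[
1.5<1.544\Big(1-\frac{(L_5/4)^2}{12}\Big)\le A_k-A_{k-1}\le G(L_4)<1.583 .
\]
The table covers $k=3,4$. Summing these bounds gives $(k-1)P_k=A_k-1/L_k\le P_2+1.583(k-2)$, so $P_k\le1.583$. Finally, the numbers $j/k$ with $1\le j<k$ are symmetric about $1/2$ and have variance $(k-2)/(12k)$. Using $\cosh x\ge1+x^2/2$ and $e^{L/2}/L\ge e/2$, we get
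\[
P_k\ge\frac e2\Big(1+\frac{L_\infty^2(k-2)}{24k}\Big)>1.444\qquad(k\ge5).
\]
The table again covers $k=3,4$.
\end{proof}

From now on, number the rays so that $d_1\ge d_2\ge\dots\ge d_m$, consistently with the tie-breaking in rule 3. The unswept arcs are nested, so the rays are cut in the order $m,m-1,\dots,2$. In particular, ray $k$ is cut when the wheel has $k$ marks. Let $\sigma_k$ be the time of this cut, with $\sigma_k=\infty$ if it never happens.

The \emph{history} consists of the positions, relative to the pointer, of the arcs removed so far. For a fixed instance, it determines $N$, all the lengths $Y_v$, and the time of the next cut. Let $\F_u$ be the history at time $u$, including any cuts made at that time.

\begin{lemma}\label{lem:uniform}
Conditionally on the history, the configuration is uniform at every fixed time and immediately before every cut. Conditionally on the earlier history, each removed arc is uniformly placed on the wheel.
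\end{lemma}

\begin{proof}
We use induction on the cuts. Between cuts, the wheel rotates by an amount determined by the history, and this preserves uniformity.

Suppose that the configuration is uniform just before ray $k$ is cut. Then the position $x$ of its mark is uniform on the circle, and the other labels follow it in an independent, uniformly random order. Hence the start $x-\xi$ of the removed arc is uniform, and is independent of $\xi$ and of that order. Measured from the glued point, the remaining marks lie at $\xi,\xi+1,\dots,\xi+k-2$. The offset of the pointer from the glued point is a function of $x-\xi$. So the new configuration is uniform conditionally on $x-\xi$.
\end{proof}

We record three consequences for $N\ge2$. Each holds conditionally on the current history.
\begin{enumerate}
\item[(U1)] A given ray on the wheel is served at rate $1/(N\beta_N)=1/L_N$.
\item[(U2)] Let $i\ne j$ be rays on the wheel. Services of $j$ at which $i$ lies in the unswept arc of $v$ occur at rate $\lfloor Y_v\rfloor/((N-1)L_N)$, for almost every time. Indeed, when $j$ is at the pointer, the position of $i$ is uniform in $\{1,\dots,N-1\}$.
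\item[(U3)] The probability $\pi_r$ that $r$ given marks lie in a given arc of length $zN$ is at most $z^r$, and all their orders are equally likely.
\end{enumerate}
To see (U3), let $M$ be the number of marks in the arc, so that $\pi_r=\E\binom Mr/\binom Nr$. The variable $M$ has mean $zN$ and is supported on two consecutive integers. Since $\binom Mr$ is convex on the nonnegative integers, its expectation is at most that for a binomial variable with parameters $N$ and $z$.

Define
\[
\Gamma_h=\exp\Big(\frac{L_h^2}{8}\sum_{i\ge h}\frac1{i^2}\Big).
\]
This decreases with $h$, and $\Gamma_2\le1.7$, $\Gamma_3\le1.243$, $\Gamma_4\le1.143$, $\Gamma_6\le1.08$. We will use Hoeffding's lemma~\cite{Hoe}: if $X$ takes values in an interval of length $\ell$, then $\E e^{X-\E X}\le e^{\ell^2/8}$.

\begin{lemma}\label{lem:moment}
Fix $h\ge2$, $\lambda>0$ and times $v\le t$, and let $z=Y_v/N$. Stop the wheel at a moment $T\ge t$ determined by the history, possibly just before a cut. Suppose that $N\ge h$ at that moment, and that $z$ did not reach $0$ at an earlier time. Then
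\[
\E\big[e^{\lambda(T+L_hz(T))}\mid\F_t\big]\le\Gamma_h^{\lambda^2}\,e^{\lambda(t+L_hz(t))}.
\]
\end{lemma}

\begin{proof}
Between cuts, $z$ decreases at rate $1/L_N\ge1/L_h$, so $u+L_hz$ does not increase. At the cut of ray $k>h$, the value $z=Y/k$ becomes $(Y-O)/(k-1)$, where $O\in[0,1]$ is the overlap of the removed arc with the unswept arc. By Lemma~\ref{lem:uniform}, $\E O=Y/k$. So the new value has mean $z$ and lies in an interval of length $1/(k-1)$. By Hoeffding's lemma, the cut multiplies the expectation by at most $\exp(\lambda^2L_h^2/(8(k-1)^2))$. Each $k$ occurs at most once.
\end{proof}

We next measure the effect of a cut on the cost of the rest of a sweep. For $0\le Y\le k$ let
\begin{equation}\label{eq:V}
V_k(Y)=\int_0^Y\frac{b_k^{\,t}\,\lfloor Y-t\rfloor}{k(k-1)}\,dt
=\frac{1}{(k-1)L_k}\sum_{i\ge1}\max\{b_k^{Y-i}-1,\,0\}.
\end{equation}
Suppose that at time $u$ we have $N=k$ and $Y_v=Y$, and that no further cuts are made. Then $e^uV_k(Y)$ is the expected total depth of the remaining services counted in (U2). Note that $V_k$ is convex and $V_k(k)=f_k$. For $k\ge3$ define
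\[
\Delta_k(Y)=\E\,V_{k-1}(Y-O)-V_k(Y),
\]
where $O$ is the overlap of an arc of length $Y$ with a uniformly placed unit arc, on a circle of circumference $k$. Let
\[
\varepsilon_k=\frac{0.3}{\max\{2,k-2\}}.
\]

\begin{lemma}\label{lem:cut}
For $k\ge3$ there is $\gamma_k\le\varepsilon_k/\Gamma_k$ such that $\Delta_k(Y)\le\gamma_k\,e^{L_k(Y/k-1)}$ for all $Y\in[0,k]$.
\end{lemma}

\begin{proof}
\emph{The case $k\ge4$.} Put $z=Y/k$. Let $\widehat V_k\ge V_k$ be the linear interpolation of $V_k$ at the integers. For an integer $M$, the binomial theorem and~\eqref{eq:V} give
\[
V_k(M)=\sum_{r=2}^k\alpha_{k,r}\frac{\binom Mr}{\binom kr},\qquad
\alpha_{k,r}=\frac{c_k}{r(r-1)}\binom{k-2}{r-2}(b_k-1)^{r-2}.
\]
Take a uniform configuration with $k$ marks, and let $M$ be the number of marks in a fixed arc of length $Y$. Then $\widehat V_k(Y)=\E V_k(M)=\sum_r\alpha_{k,r}\pi_r$.

Now cut a given mark as in rule 3. Any other mark lies in the shortened arc if and only if it lay in the original one. By Lemma~\ref{lem:uniform}, it follows that $\E\widehat V_{k-1}(Y-O)=\sum_{r\le k-1}\alpha_{k-1,r}\pi_r$, with the same numbers $\pi_r$. Therefore
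\begin{equation}\label{eq:split}
\Delta_k(Y)\le\sum_{r=2}^{k-1}(\alpha_{k-1,r}-\alpha_{k,r})\pi_r+\big(\widehat V_k(Y)-V_k(Y)\big).
\end{equation}

To bound the sum, observe that
\[
\frac{\alpha_{k-1,r}}{\alpha_{k,r}}\le\frac{c_{k-1}}{c_k}\,\mu^{r-2},\qquad\text{where }\mu=\frac{(k-3)(b_{k-1}-1)}{(k-2)(b_k-1)}\le1
\]
by Lemma~\ref{lem:constants}(c). For $k=4$ and $k=5$, the table gives $\mu c_{k-1}/c_k<0.99$. Then only the term $r=2$ is positive, and the sum is at most $(c_{k-1}-c_k)z^2/2$. For $k\ge6$, we use $\pi_r\le z^2$ and $\sum_r\alpha_{k,r}=f_k$ to bound the sum by $(c_{k-1}/c_k-1)f_kz^2$. In both cases $z^2\le e^{L_k(z-1)}$, because $L_k\le2$.

For the last term of~\eqref{eq:split}, write $b=b_k$ and $Y=a+t$, where $a\le k-1$ is an integer and $t\in[0,1]$. Hoeffding's lemma gives $1+t(b-1)\le e^{\beta_k^2/8}b^t$. Also $b^t(b^a-1)\le b^Y(1-b^{1-k})$. Hence
\[
\widehat V_k(Y)-V_k(Y)=\frac{(1+t(b-1)-b^t)(b^a-1)}{(b-1)(k-1)L_k}\le\big(e^{\beta_k^2/8}-1\big)P_k\,e^{L_k(z-1)} .
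\]
So we may take $\gamma_4=0.081+0.044$ and $\gamma_5=0.038+0.026$, and both satisfy $(k-2)\Gamma_k\gamma_k<0.3$.

For $k\ge6$, inequality~\eqref{eq:logc} and Lemma~\ref{lem:constants}(a) give $c_{k-1}/c_k\le e^{0.16/(k-2)}$. Thus $(k-2)(c_{k-1}/c_k-1)\le0.164$. Moreover $f_k\le1.583-1/L_6<1.03$ and
\[
(k-2)\big(e^{\beta_k^2/8}-1\big)P_k\le1.006\cdot\frac{L_\infty\beta_6}{8}\cdot1.583<0.096 .
\]
So we may take $\gamma_k=0.265/(k-2)$, and $0.265\,\Gamma_6<0.3$.

\medskip
\emph{The case $k=3$.} We show that $\Delta_3(Y)\le0.113\,b_3^{Y-3}$. This suffices, since $0.113\,\Gamma_3<0.15$. For $Y\le1$ we have $\Delta_3=0$. Let $H(t)=b_2^t-1$ and $t\in[0,1]$.

If $Y=1+t$, then $O=0$ with probability $(1-t)/3$, and $O=1$ with probability $t/3$. Otherwise $O$ is uniform on $(0,1)$. So
\[
\Delta_3(1+t)=\frac{(1-t)H(t)+2\int_0^tH}{3L_2}-\frac{b_3^t-1}{2L_3}.
\]
This function and its derivative vanish at $t=0$. Also
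\[
6\Delta_3''=(1-t)\beta_2b_2^t-\beta_3b_3^t\le e^{\beta_2-1}-\beta_3<0.624 .
\]
Thus $\Delta_3(1+t)\le0.052\,t^2\le0.105\,b_3^{t-2}$, since $t^2b_3^{2-t}$ increases on $[0,1]$.

If $Y=2+t$, then $Y-O=2$ with probability $t/3$, and $Y-O=1+t$ with probability $(1+t)/3$. Otherwise $Y-O$ is uniform on $(1+t,2)$. So
\[
\Delta_3(2+t)=\frac{tH(1)+(1+t)H(t)+2\int_t^1H}{3L_2}-\frac{(1+b_3)b_3^t-2}{2L_3}.
\]
The table gives $\Delta_3(2)<0.027$ and $\Delta_3(3)<0.047$. Using $(1+t)(b_2/b_3)^t\ge1+1.579t$, we obtain
\[
-6\Delta_3''=(1+b_3)\beta_3b_3^t-(1+t)\beta_2b_2^t\le b_3^t(0.826-2.01t)\le0.826 .
\]
Hence $\Delta_3(2+t)\le0.027+0.02t+0.069\,t(1-t)\le0.056\le0.113\,b_3^{t-1}$.
\end{proof}

We now fix the set $S$ of Lemma~\ref{lem:subset}, and put
\[
q=m-|S|+1,\qquad n=\min S,\qquad S'=S\setminus\{n\},\qquad D=d_n,\qquad v=\ln D .
\]
Thus $n$ is a farthest target of $S$, there are $q-1$ rays outside $S$, and $n\le q$. Also $d_S=D+2\sum_{\ell\in S'}d_\ell$. Let $K\ge n$ be the number of marks at time $v$, after any cuts made at that time. Define the following random variables.
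\begin{itemize}
\item $B$ is the total length of the excursions on rays $1,\dots,n$ that precede the one that finds target~$n$.
\item For $k>n$ with $k\notin S$, $C_k$ is the total length of the excursions on ray $k$ before target $n$ is found. For $k\in S'$, $C_k$ is the total length of all excursions on ray $k$.
\item For $\ell\in S'$, $R_\ell=0$ if $\ell$ is found before $n$. Otherwise, $R_\ell$ is $D/2$ plus the total length of the excursions on rays outside $S$ between the discoveries of $n$ and $\ell$.
\end{itemize}
The term $D/2$ pays for returning from target $n$ when it is not the last one found. The distance travelled until all of $S$ is found is therefore at most
\begin{equation}\label{eq:Z}
D+2Z,\qquad\text{where } Z=B+\sum_{k>n}C_k+\sum_{\ell\in S'}R_\ell .
\end{equation}

\begin{lemma}\label{lem:C}
For $k\in S'$ we have $\E C_k\le1.628\,d_k$. For $k>n$ with $k\notin S$ we have $\E C_k\le1.128\,D$.
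\end{lemma}

\begin{proof}
The unsuccessful excursions on ray $k$ occur before time $\ln d_k$. By (U1), their expected total length is at most $d_k/L_\infty$. The successful excursion has length $d_k$. This proves the first bound.

For the second, write $d_k=De^{-r}$ with $r\ge0$. At time $\ln d_k$, the pointer is due to reach mark $n$ before mark $k$ with probability $1/2$. By (U1), ray $n$ is served during $[\ln d_k,v)$ with probability at most $r/L_\infty$. If the first event occurs and the second does not, then $n$ is found before $k$. Hence
\[
\E C_k\le De^{-r}\Big(\frac1{L_\infty}+\frac12+\frac r{L_\infty}\Big)\le D\Big(\frac12+\frac1{L_\infty}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B}
If $n\ge2$, then
\[
\frac{\E B}{D}\le\E\Big[A_K-(K-n)P_K+0.27\sum_{k>K}e^{\sigma_k-v}+(n-1)\sum_{k=n+1}^K\varepsilon_k\Big].
\]
\end{lemma}

\begin{proof}
Set $N=m$ at negative times. By (U1), the excursions before time $v$ contribute to $\E B/D$ at most the expectation of
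\[
n\int_{-\infty}^v\frac{e^{u-v}}{L_{N(u)}}\,du=\frac n{L_K}+n\sum_{k>K}\Big(\frac1{L_k}-\frac1{L_{k-1}}\Big)e^{\sigma_k-v}.
\]
Since $n\le k-1$, Lemma~\ref{lem:constants}(b) bounds each coefficient in the sum by $0.27$.

After time $v$, target $n$ is unfound only while its mark lies in the unswept arc of $v$. By (U2), each ray $j<n$ contributes at most $\E F(\sigma_n)$, where
\[
F(t)=\int_v^t e^{u-v}\frac{\lfloor Y_v\rfloor}{(N-1)L_N}\,du .
\]
By~\eqref{eq:V}, the quantity $F(t)+e^{t-v}V_N(Y_v)$ is constant between cuts. It starts at $f_K$, and it equals $F(\sigma_n)$ just before ray $n$ is cut. At the cut of ray $k$, where $n<k\le K$, its conditional expected change is $e^{\sigma_k-v}\Delta_k(Y_v)$.

Apply Lemma~\ref{lem:cut}, and then Lemma~\ref{lem:moment} with $h=k$, $\lambda=1$ and $t=v$. Given $\F_v$, the expected change at this cut is at most $\gamma_k\Gamma_k\le\varepsilon_k$. So
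\[
\E[F(\sigma_n)\mid\F_v]\le f_K+\sum_{k=n+1}^K\varepsilon_k .
\]
To finish, note that $n/L_K+(n-1)f_K=A_K-(K-n)P_K$.
\end{proof}

For $\ell\in S'$ with $\ell\le K$, let $z_\ell$ be the value of $Y_{\ln d_\ell}/N$ at time $v$. For $n\ge2$ and $\ell\in S'$, define
\[
\omega_\ell=\begin{cases}e^{\sigma_\ell-v}&\text{if }\ell>K,\\ e^{L_3z_\ell}&\text{if }\ell\le K.\end{cases}
\]
Here $\ell\ge3$. We may therefore apply Lemma~\ref{lem:moment} to the sweep that starts at time $\ln d_\ell$, with $h=3$, $\lambda=1$ and $T=\min\{\sigma_\ell,v\}$. This gives
\begin{equation}\label{eq:omega}
\E\,\omega_\ell\le\Gamma_3e^{L_3}\,d_\ell/D\le10.11\,d_\ell/D .
\end{equation}
All costs caused by $\ell$, other than $C_\ell$, will be charged to $\omega_\ell$.

\begin{lemma}\label{lem:R}
Let $\ell\in S'$. If $\ell>K$, then $R_\ell=0$. If $n\ge2$, then on the event $\ell\le K$,
\[
\E[R_\ell\mid\F_v]\le0.23\,(q-1)(\omega_\ell-1)D .
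\]
If $n=1$, then $\E R_\ell\le(0.46+0.31(q-1))\,d_\ell$.
\end{lemma}

\begin{proof}
Suppose that $\ell$ is found after $n$. Then $\ell\le K$, and at time $v$ the marks $n,\ell$ lie, in this order, in the unswept arc of $\ln d_\ell$. Write $z=z_\ell$. By (U3), this event has conditional probability at most $z^2/2$.

A ray $j\notin S$ is served at most once between the two discoveries. This requires the event $E_j$ that the marks $n,j,\ell$ lie in that arc, in this order, at time $v$. Its conditional probability is at most $p=z^3/6$. If $j>n$, the resulting excursion has length at most $D$.

First let $n=1$. Then every $j\notin S$ satisfies $j>n$, so $\E[R_\ell\mid\F_v]\le(1/4+(q-1)/6)z^2D$. We have $z^2\le(2/(eL_2))^2e^{L_2z}$. By Lemma~\ref{lem:moment} with $h=2$,
\[
\E[z^2;\,\ell\le K]\le\Big(\frac2{eL_2}\Big)^2\Gamma_2e^{L_2}\frac{d_\ell}D\le1.82\,\frac{d_\ell}D ,
\]
and the claim follows.

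Now let $n\ge2$ and write $L=L_3$. All probabilities below are conditional on $\F_v$. For $j<n$, let $u_j$ be the time of the first service of $j$ after $v$. Let $t\ge0$. If $E_j$ occurs and $u_j>v+t$, then at time $v+t$ the marks $j,\ell$ still lie, in this order, in the unswept arc of $\ln d_\ell$. Apply (U3) at that time, the inequality $x\le e^{Lx}/(eL)$, and Lemma~\ref{lem:moment} with $h=3$ and $\lambda=2$. We obtain
\[
\Pr[E_j,\ u_j>v+t]\le Qe^{-2t},\qquad\text{where } Q=\frac{\Gamma_3^4\,e^{2Lz}}{2e^2L^2}.
\]
The same bound then holds for $t<0$ as well. Consequently
\[
\E[e^{u_j-v};E_j]\le\int_{-\infty}^\infty e^t\min\{p,Qe^{-2t}\}\,dt=2\sqrt{pQ}\le0.157\,ze^{Lz}.
\]
For $j>n$ the contribution is at most $pD$, and $p\le0.157\,ze^{Lz}$ too. The term $D/2$ contributes at most $Dz^2/4\le0.044\,ze^{Lz}D$. Finally, concavity gives $z\le(1-e^{-Lz})/(1-e^{-L})$, so $ze^{Lz}\le(\omega_\ell-1)/0.877$. The claim follows because $q\ge2$ and $(0.157+0.044)/0.877<0.23$.
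\end{proof}

We can now combine the three bounds.

\begin{proof}[Proof of Lemma~\ref{lem:subset}]
For $q\ge2$, by~\eqref{eq:Z} it suffices to show that
\begin{equation}\label{eq:goal}
\E Z\le A_qD+\rho_q\sum_{\ell\in S'}d_\ell .
\end{equation}
By Lemma~\ref{lem:constants}(d), $A_q\ge1.795+1.5(q-2)$ and $\rho_q\ge4.59+3(q-2)$.

Suppose first that $n\ge2$. Among the rays $n+1,\dots,K$, let $\nu$ lie outside $S$ and let $\tau$ lie in $S$. Among the rays $K+1,\dots,m$, let $\nu'$ lie outside $S$. Then $K=n+\nu+\tau$ and $q=n+\nu+\nu'$. Lemma~\ref{lem:constants}(d) gives
\begin{align*}
A_K-(K-n)P_K&\le A_{n+\nu}+1.583\,\tau-1.444(\nu+\tau)\\
&\le A_q-1.5\,\nu'-1.444\,\nu+0.139\,\tau .
\end{align*}
Insert this in Lemma~\ref{lem:B}, and add the bounds of Lemmas~\ref{lem:C} and~\ref{lem:R}. We obtain
\[
\frac{\E Z}D\le A_q+1.628\sum_{\ell\in S'}\frac{d_\ell}D+\E\sum_{k>n}\chi_k ,
\]
where $\chi_k$ collects the remaining terms that belong to ray $k$. There are four cases. We use that $(n-1)\varepsilon_k\le0.3$ for all $k>n$, and that $(n-1)\varepsilon_k\le0.15$ if $n=2$.
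\begin{itemize}
\item If $k\notin S$ and $k>K$, then $\sigma_k\le v$, so $\chi_k\le-1.5+0.27+1.128<0$.
\item If $k\notin S$ and $k\le K$, then $\chi_k\le-1.444+0.3+1.128<0$.
\item If $k\in S'$ and $k>K$, then $\chi_k=0.27\,\omega_k$.
\item If $k\in S'$ and $k\le K$, then $\chi_k=0.139+(n-1)\varepsilon_k+0.23(q-1)(\omega_k-1)$.
\end{itemize}
In the last case, the first two terms add up to at most $0.29(q-1)$. Indeed, their sum is at most $0.289$ if $q=2$, since then $n=2$, and it is always at most $0.439$. Also $\omega_k\ge1$ in that case. Hence $\chi_k\le0.29(q-1)\omega_k$ for every $k\in S'$. By~\eqref{eq:omega},
\[
\E Z\le A_qD+\big(1.628+2.932(q-1)\big)\sum_{\ell\in S'}d_\ell .
\]
The coefficient equals $4.56+2.932(q-2)\le\rho_q$, which proves~\eqref{eq:goal}.

It remains to consider $n=1$. Then $B$ consists of unsuccessful excursions on ray $1$, so $\E B\le D/L_\infty$ by (U1). Lemmas~\ref{lem:C} and~\ref{lem:R} give
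\[
\E Z\le\big(0.628+1.128(q-1)\big)D+\big(2.09+0.31(q-1)\big)\sum_{\ell\in S'}d_\ell .
\]
For $q\ge2$ this implies~\eqref{eq:goal}. The case $q=1$ means $|S|=m$, which forces $n=1$. There we obtain
\[
D+2\,\E Z\le2.256\,D+2.09\cdot2\sum_{\ell\in S'}d_\ell\le2.26\,d_S .\qedhere
\]
\end{proof}

\section{Conclusion}

We determined the value of weighted ray search with mixed strategies for every solution size $s<m$, and showed that a single strategy attains all of these values. Lemma~\ref{lem:subset} makes no reference to weights. The same guarantee therefore holds for any stopping condition that is monotone in the set of targets found, such as a coverage or matroid rank requirement.

Two questions remain. The first is the best ratio for $s_I=m$ among mixed strategies that are optimal for all smaller sizes. The second is whether the wheel extends to unknown trees. There, branches appear as well as end, so marks would have to be inserted as well as removed.

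\end{document}
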